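\documentclass[11pt, a4paper, UKenglish]{article}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{hyperref}
\usepackage[left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstar}{\xrightharpoonup{*}}

\title{A short proof of self-similarity in a Becker-D\"{o}ring type model for cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{Abstract}
Pohl and Niethammer proved that large clusters become self-similar in a Becker-D\"{o}ring type model for cell polarization with linear rates. We give a short, self-contained proof of their theorem. At each time, the tails of the size distribution are the convolution of a geometric sequence with a probability distribution, and this distribution concentrates at zero as $t\to\infty$. No compactness argument or limit equation is needed. Assuming only finite mass, we obtain uniform convergence on the whole half-line, and we determine its speed up to constants.

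\textbf{Keywords} \textit{Becker-D\"{o}ring equations}, \textit{self-similarity}, \textit{generating functions}, \textit{birth-and-death processes}}

\section{Introduction}\label{sec-intro}

This paper concerns the growth of large clusters in the model for cell polarization introduced by Pohl and Niethammer \cite{PN23}. A cell polarizes when a signalling molecule gathers in a small region of its membrane. One mechanism for this, studied in \cite{AAWW08}, is a positive feedback in which molecules on the membrane attract further molecules from the cytosol.

In \cite{PN23}, the molecules on the membrane form clusters that gain or lose one molecule at a time. Let $c_n(t)$ be the concentration of clusters of size $n\geq1$ and $f(t)$ that of free molecules in the cytosol. With linear attachment and detachment rates $a_n=b_n=n$ and feedback strength $\kappa>0$, the equations are
\begin{equation}\label{system}
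\partial_t c_n=J_{n-1}-J_n,\quad n\geq1,\qquad\qquad \partial_t f=-\sum_{n=0}^\infty J_n,
\end{equation}
where
\begin{equation}\label{fluxes}
J_n=\kappa f n c_n-(n+1)c_{n+1},\quad n\geq1,\qquad\qquad J_0=-c_1.
\end{equation}
We write the tails, the mass on the membrane and the total initial mass as
\[
C_k(t)=\sum_{n=k}^\infty c_n(t),\qquad
m(t)=\sum_{n=1}^\infty nc_n(t)=\sum_{k=1}^\infty C_k(t),\qquad
\rho=f(0)+m(0).
\]
A solution is a family of nonnegative continuous functions $f,c_1,c_2,\dots$ on $[0,\infty)$ for which $m$ is locally bounded and \eqref{system} holds after integration in time. Solutions exist for all nonnegative data of finite mass, see \cite[Prop.~1]{PN23} and \cite{BCP86}, and our results apply to every solution. We always assume $f(0)<\rho$, that is, $m_0\coloneqq m(0)>0$, since otherwise the membrane stays empty.

For the classical Becker-D\"{o}ring equations, any mass above a critical value escapes to ever larger clusters \cite{BCP86}. It is shown in \cite{PN23} that the same happens here, with excess mass
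\[
\mu\coloneqq\rho-\frac1\kappa
\]
whenever this number is positive. The main theorem of that paper states that the excess mass is asymptotically distributed in a self-similar way. Its proof treats the equation for the tails as a perturbed discrete diffusion and builds on the decay estimates and the continuum limit of Eichenberg and Schlichting \cite{ES21}. A weak* limit is identified through uniqueness for the continuum equation. The convergence is then improved by an Arzel\`{a}-Ascoli theorem in the dual of a weighted Sobolev space and by the Aubin-Lions lemma.

We replace these steps by an exact formula for the distance between the tails and a geometric sequence. We will see that $m$ is positive and continuous, so that we may define
\begin{equation}\label{parameters}
\ell(t)=m(t)\Big(\frac1{m_0}+\int_0^t\frac{\dd\tau}{m(\tau)}\Big),\qquad
q(t)=1-\frac1{\ell(t)},\qquad
\eps(t)=\frac{m(t)}{m_0\,\ell(t)}.
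\end{equation}
Here $\ell$ plays the role of a typical cluster size. The initial tails enter through
\[
P(z)=\frac1{m_0}\sum_{k=0}^\infty C_{k+1}(0)z^k .
\]
The coefficients of $P$ are nonnegative and sum to one. In particular, $P$ is continuous on $[0,1]$ with $P(1)=1$.

\begin{proposition}\label{P.geometric}
For all $t\geq0$ we have $q(t)\in[0,1)$, $\eps(t)\in(0,1]$ and, with the convention $0^0=1$,
\begin{equation}\label{distance}
\sup_{k\geq0}\Big|\frac{\ell(t)}{m(t)}\,C_{k+1}(t)-q(t)^k\Big|=1-P\big(1-\eps(t)\big).
\end{equation}
\end{proposition}

We prove this in Section~\ref{sec-prop}. If $\mu>0$, then $m\to\mu$ and $\ell/t\to1$, so the right-hand side of \eqref{distance} tends to zero. In Section~\ref{sec-thm} we deduce the self-similar behaviour from this observation.

\begin{theorem}\label{T.main}
Let $\rho>\frac1\kappa$ and $f(0)<\rho$. Then
\begin{equation}\label{uniform}
E(t)\coloneqq\sup_{x\geq0}\big|tC_{\lfloor tx\rfloor+1}(t)-\mu e^{-x}\big|\to0\qquad\mbox{as }t\to\infty.
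\end{equation}
Consequently, for any $0<a<T<\infty$, $1\leq p<\infty$ and $0<M<\infty$, we have as $t\to\infty$
\begin{align}
tC_{\lfloor tx\rfloor+1}(t)&\weakstar\mu e^{-x}&&\mbox{in }L^\infty([0,\infty)),\label{main1}\\
tC_{\lfloor tx\rfloor+1}(ts)&\to\frac\mu s\,e^{-\frac xs}&&\mbox{in }C([a,T],L^p((0,M))).\label{main2}
\end{align}
\end{theorem}

Statements \eqref{main1} and \eqref{main2} form \cite[Theorem~4]{PN23}, where $\rho>\frac1\kappa$ and $f(0)<\rho$ are standing assumptions. That paper also asks how fast the profile is approached. Since \eqref{distance} is an equality, it answers this question as well, as we show in Section~\ref{sec-rate}.

\begin{corollary}\label{C.rate}
In the setting of Theorem~\ref{T.main}, we have for large $t$
\[
E(t)\asymp\omega(t)\coloneqq\sum_{k=1}^\infty C_k(0)\min\Big(1,\frac kt\Big).
\]
In particular, $E(t)=O(1/t)$ if and only if $\sum_{n=1}^\infty n^2c_n(0)<\infty$.
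\end{corollary}

The ideas behind Proposition~\ref{P.geometric} are classical in probability. Once $f$ is known, the $c_n$ obey the forward equations of a linear birth-and-death process with a time-dependent birth rate. Kendall \cite{Ken48} solved these equations by generating functions, and Step~2 below is his calculation. For $\kappa f\equiv1$ and monodisperse data, the resulting geometric solution also appears in \cite{BK03}. The exponential profile is the analogue of Yaglom's law for critical branching processes \cite{Yag47}; see \cite{BP17} for time-dependent rates.

The normalized tails $C_{k+1}/m$ can in turn be read as the law of a birth-and-death process with immigration. The factorization \eqref{factorization} below is then the familiar splitting of such a population into the descendants of the immigrants and those of the initial individuals, see for instance \cite{GS07}. Normalized tails, under the name of equilibrium distributions, are also the basis of the error bounds for Yaglom's law in \cite{PR11,PRR13}. Our contribution is to apply this structure to \eqref{system} and to compare coefficients directly, so that no limit theorem for transforms is required. None of the cited results is used in the proofs. The argument depends on the linearity of the rates, and it does not address the rates $n^\lambda$ with $\lambda<1$ that are also considered in \cite{PN23}.

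We write $A\asymp B$ if $D^{-1}B\leq A\leq DB$ for some constant $D>0$. Such constants, and those in $O(\cdot)$, may depend on $\kappa$, $\rho$ and $m_0$, but not on $t$, $x$ or $k$.

\section{Proof of Proposition \ref{P.geometric}}\label{sec-prop}

We first derive a closed equation for $m$, then compute the generating function of the tails, and finally read off its coefficients.

{\bf Step 1: The mass on the membrane.}
The sum $\sum_{n\geq0}|J_n|\leq(\kappa f+1)m$ is locally bounded in time, so $\int_0^tJ_N\dd\tau\to0$ as $N\to\infty$. Adding the equations for $c_{k+1},\dots,c_N$ and letting $N\to\infty$ gives
\begin{equation}\label{tails}
C_{k+1}(t)=C_{k+1}(0)+\int_0^tJ_k(\tau)\dd\tau,\qquad k\geq0.
\end{equation}
Summing over $k$ and using the equation for $f$, we find that $m=\rho-f$. Hence $m$ is continuous, and since $\sum_{k\geq0}J_k=(\kappa f-1)m$, it solves
\begin{equation}\label{mass}
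m'=(\kappa f-1)m .
\end{equation}
Thus $m$ stays positive, and $\eps\in(0,1]$ by \eqref{parameters}. Moreover, $(1/m)'=(1-\kappa f)/m\leq1/m$. Integrating this inequality gives $\ell\geq1$, that is, $q\in[0,1)$.

{\bf Step 2: The generating function.}
For $|z|<1$ let
\[
\Phi(t,z)=(1-z)\sum_{k=0}^\infty C_{k+1}(t)z^k=\sum_{n=1}^\infty c_n(t)(1-z^n).
\]
The functions $C_{k+1}$ and $\partial_tC_{k+1}=J_k$ are continuous and locally bounded in time, uniformly in $k$. So $\Phi$ is continuously differentiable, and termwise differentiation yields
\begin{equation}\label{transport}
\partial_t\Phi=(1-z)\sum_{k=0}^\infty J_kz^k
=(1-z)(\kappa fz-1)\sum_{n=1}^\infty nc_nz^{n-1}
=-(1-z)(\kappa fz-1)\,\partial_z\Phi .
\end{equation}
Fix $t\geq0$ and $z\in[0,1)$. For $s\in[0,t]$ put
\[
y(s)=m(s)\Big(\frac{z}{(1-z)m(t)}+\int_s^t\frac{\dd\tau}{m(\tau)}\Big)\geq0,\qquad
Z(s)=\frac{y(s)}{1+y(s)}\in[0,1).
\]
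Then $Z(t)=z$. By \eqref{mass} we have $y'=(\kappa f-1)y-1$, and therefore
\[
Z'=(1-Z)^2y'=(1-Z)(\kappa fZ-1).
\]
Together with \eqref{transport}, this shows that $\Phi(s,Z(s))$ is constant in $s$. With $\zeta\coloneqq Z(0)$ we obtain
\begin{equation}\label{constant}
\Phi(t,z)=\Phi(0,\zeta)=m_0(1-\zeta)P(\zeta).
\end{equation}
For the rest of this section, $m$, $\ell$, $q$ and $\eps$ are evaluated at time $t$. By \eqref{parameters},
\[
\frac1{1-\zeta}=1+y(0)=\frac{m_0}{m}\Big(\ell+\frac z{1-z}\Big)=\frac{1-qz}{\eps(1-z)} .
\]
Inserting this into \eqref{constant} and dividing by $(1-z)m/\ell=(1-z)m_0\eps$, we arrive at
\begin{equation}\label{factorization}
\frac\ell m\sum_{k=0}^\infty C_{k+1}(t)z^k=\frac{P(\zeta(z))}{1-qz},\qquad
\zeta(z)=1-\eps+\eps\,\frac{(1-q)z}{1-qz},
\end{equation}
for all $z\in[0,1)$.

{\bf Step 3: The coefficients.}
Since $q\in[0,1)$ and $\eps\in(0,1]$, the power series of $\zeta$ has nonnegative coefficients that sum to one. The same holds for $P$. Rearranging nonnegative terms, we can therefore write
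\[
P(\zeta(z))=\sum_{j=0}^\infty r_jz^j,\qquad r_j\geq0,\qquad\sum_{j=0}^\infty r_j=1,\qquad r_0=P(1-\eps).
\]
Comparing the coefficients of $z^k$ in \eqref{factorization} gives $\frac\ell mC_{k+1}(t)=\sum_{j=0}^kr_jq^{k-j}$, and hence
\[
\frac\ell m\,C_{k+1}(t)-q^k=\sum_{j=1}^kr_jq^{k-j}-(1-r_0)q^k .
\]
The right-hand side is the difference of two numbers in $[0,1-r_0]$, so its modulus is at most $1-r_0$. Equality holds for $k=0$. This proves \eqref{distance}. \qed

\section{Proof of Theorem \ref{T.main}}\label{sec-thm}

It remains to find the behaviour of the parameters \eqref{parameters} for large times. Since $f=\rho-m$, equation \eqref{mass} is equivalent to the linear equation $(1/m)'=\kappa-\kappa\mu/m$. Hence
\[
\frac1{m(t)}=\frac1\mu+\Big(\frac1{m_0}-\frac1\mu\Big)e^{-\kappa\mu t},
\]
which gives $m(t)=\mu+O(e^{-\kappa\mu t})$ and $\ell(t)=t+O(1)$. It follows that, as $t\to\infty$,
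\begin{equation}\label{asymptotics}
\frac{tm}{\ell}=\mu+O(1/t),\qquad
\eps\asymp\frac1t,\qquad
\alpha\coloneqq-t\log q=1+O(1/t).
\end{equation}
Let $t$ be so large that $\alpha\geq\frac12$. For $x\geq0$ and $\xi=\lfloor tx\rfloor/t$, the mean value theorem gives
\[
\big|q^{\lfloor tx\rfloor}-e^{-x}\big|
\leq\big|e^{-\alpha\xi}-e^{-\xi}\big|+\big|e^{-\xi}-e^{-x}\big|
\leq|\alpha-1|\,\xi e^{-\xi/2}+\frac1t=O(1/t).
\]
Thus $\frac{tm}\ell q^{\lfloor tx\rfloor}=\mu e^{-x}+O(1/t)$, uniformly in $x$. Multiplying \eqref{distance} by $tm/\ell$, we conclude that
\begin{equation}\label{error}
E(t)=\mu\,\delta(t)+O(1/t),\qquad\mbox{where}\quad\delta(t)\coloneqq1-P\big(1-\eps(t)\big)\in[0,1].
\end{equation}
Since $\eps(t)\to0$, we have $\delta(t)\to1-P(1)=0$. This proves \eqref{uniform}, and with it \eqref{main1}.

For \eqref{main2}, we write $tx=(ts)(x/s)$ and obtain
\[
\sup_{x\geq0}\Big|tC_{\lfloor tx\rfloor+1}(ts)-\frac\mu s\,e^{-\frac xs}\Big|=\frac{E(ts)}s .
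\]
The map $s\mapsto tC_{\lfloor t\,\cdot\rfloor+1}(ts)$ is continuous with values in $L^p((0,M))$, because it involves only finitely many of the continuous functions $C_k$. Its distance from the limit in $C([a,T],L^p((0,M)))$ is at most $M^{1/p}a^{-1}\sup_{\tau\geq at}E(\tau)$, which tends to zero as $t\to\infty$. \qed

\begin{remark}
If $\rho\leq\frac1\kappa$, then $(1/m)'\geq\kappa$ and so $\ell/m\geq\kappa t^2/2$. Step~3 gives $C_k\leq C_1=r_0m/\ell\leq2/(\kappa t^2)$. Hence \eqref{uniform}--\eqref{main2} hold in this case with $\mu$ replaced by zero.
\end{remark}

\section{Proof of Corollary \ref{C.rate}}\label{sec-rate}

The rescaled tail is constant on $[0,1/t)$, whereas the profile $\mu e^{-x}$ decreases by $\mu(1-e^{-1/t})$ on this interval. Hence $E(t)\geq\frac\mu2(1-e^{-1/t})$. Together with \eqref{error}, this shows that $E(t)\asymp\delta(t)+1/t$ for large $t$.

For integers $k\geq0$ and $\eps\in(0,1]$ we have
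\[
(1-e^{-1})\min(1,k\eps)\leq1-e^{-k\eps}\leq1-(1-\eps)^k\leq\min(1,k\eps).
\]
Since $\eps\asymp1/t$ by \eqref{asymptotics}, it follows for large $t$ that
\[
\delta(t)+\frac1t=\frac1{m_0}\sum_{k=0}^\infty C_{k+1}(0)\Big(1-(1-\eps)^k+\frac1t\Big)
\asymp\sum_{k=0}^\infty C_{k+1}(0)\min\Big(1,\frac{k+1}t\Big)=\omega(t).
\]
Finally, by monotone convergence, $t\omega(t)=\sum_{k\geq1}C_k(0)\min(t,k)$ increases to
\[
\sum_{k=1}^\infty kC_k(0)=\frac12\sum_{n=1}^\infty n(n+1)c_n(0)
\]
as $t\to\infty$. So $t\omega(t)$ is bounded exactly when the second moment of the initial data is finite. \qed

\end{document}
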